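\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\CM}{\operatorname{CM}}
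\newcommand{\Sup}{\operatorname{SS}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Norm}{\operatorname{N}}

\title{Supersingular primes of \\ Drinfeld modules of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Drinfeld module of rank two over $\F_q(T)$, $q$ odd, has either no supersingular primes or infinitely many. In the second case at least $x^{c/\log\log x}$ of them have degree at most $x$. We prove the infinitude for every coefficient ring of odd characteristic and every global base field, assuming one place of good supersingular reduction of local degree one. The proof applies Hilbert reciprocity to the values at Heegner points of a function whose divisor is supported, modulo $2$, on an isogeny class.
\end{abstract}

\section{Introduction}

Let $F$ be a global function field with field of constants $\F_q$, $q$ odd, and let $A$ be the ring of functions regular outside a fixed place $\infty$. Let $K$ be a finite extension of $F$ and let $\phi$ be a Drinfeld $A$-module of rank two over $K$, of generic characteristic. Write $\Sup(\phi)$ for the set of primes of $A$ lying below a place of good supersingular reduction of $\phi$.

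Elkies \cite{El1}, \cite{El2} proved that an elliptic curve over a number field with a real place has infinitely many supersingular primes. His method has been extended to other curves of moduli over number fields, for instance by Jao \cite{Jao} and, for Shimura curves of arbitrary genus, by Chen \cite{Chen}.

For Drinfeld modules the question has been studied when $A=\F_q[T]$ and $K=F$. Brown \cite{Br} showed that $\Sup(\phi)$ is infinite unless $\phi$ is \emph{exceptional}, a condition of quadratic nature on its $j$-invariant (see \cite{Po} for a correction). For non-exceptional modules, David \cite{Da} obtained $\gg\log x$ supersingular primes of degree at most $x$. Some restriction is necessary, since Poonen \cite{Po} found modules with no supersingular primes at all. These results leave open what happens for the other exceptional modules, and in particular whether $\Sup(\phi)$ can be finite and non-empty. Moreover, the method relies on the modular curve being the $j$-line, whereas for a general ring $A$ its genus is arbitrarily large.

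We show that one supersingular prime always produces infinitely many.

\begin{theorem}\label{main}
Assume that $\phi$ has good supersingular reduction at a place $\mathfrak P$ of $K$, above a prime $\fp$ of $A$, such that $K_{\mathfrak P}=F_\fp$. Then $\Sup(\phi)$ is infinite.
\end{theorem}

\begin{theorem}\label{count}
Assume in addition that $A=\F_q[T]$. There exists $c=c(\phi)>0$ such that, for all large $x$,
\[
\#\{\fq\in\Sup(\phi):\ \deg\fq\leq x\}\ \geq\ x^{c/\log\log x}.
\]
\end{theorem}

\begin{corollary}\label{dichotomy}
Let $q$ be odd. A Drinfeld $\F_q[T]$-module of rank two over $\F_q(T)$ has either no primes of good supersingular reduction or infinitely many.
\end{corollary}

The bound of Theorem \ref{count} exceeds every power of $\log x$, so it also improves David's bound for the non-exceptional modules. The condition $K_{\mathfrak P}=F_\fp$ cannot be weakened to an equality of residue fields (see \S\ref{examples}). We do not determine which modules have a first supersingular prime, and we do not treat characteristic $2$.

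The strategy of finding a new supersingular prime by quadratic reciprocity is due to Elkies. Given a function $g$ on the modular curve and a Heegner point $z$ for $F(\sqrt m)$, we have
\begin{equation}\label{hilbert}
\prod_w (g(z),m)_w=1,
\end{equation}
where $w$ runs over the places of the residue field of $z$. Elkies obtains a factor $-1$ at a real place. We obtain it at $\fp$. By Gross's theory of canonical liftings \cite{Gr}, we can place an $F_\fp$-rational Heegner point at any prescribed small distance from $\phi$. The isogeny class of $\phi$ supplies a function $g$ which is a square wherever else a contribution might arise. Hence a second factor $-1$ must come from a new supersingular prime.

In \S\ref{curves} we collect the facts we need on Drinfeld modular curves. In \S\ref{special} we describe the Heegner points that can contribute to \eqref{hilbert}, and in \S\ref{disc} we study the residue disc of $\phi$ at $\fp$. In \S\ref{construction} we give the construction and prove Theorem \ref{main}. We prove Theorem \ref{count} in \S\ref{polynomial} and close with examples in \S\ref{examples}.

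\section{Drinfeld modular curves}\label{curves}

Throughout, a \emph{module} is a Drinfeld $A$-module of rank two and a \emph{prime} is a maximal ideal of $A$. For a prime $\fq$ we denote by $A_\fq$, $F_\fq$ and $\F_\fq$ the completions and the residue field. We put $|a|=q^{\deg a}=\#(A/aA)$. For a quadratic extension $M/F$, we write $A_M$ for the integral closure of $A$, a bar for the conjugation and $\Norm$ for the norm. We say that $M$ is \emph{imaginary} if $\infty$ does not split in $M$.

\begin{definition}
An isogeny $f:\psi\to\psi'$ is \emph{central} if its kernel is $\psi[\fb]$ for some ideal $\fb$ of $A$.
\end{definition}

A central isogeny identifies $\End(\psi)$ with $\End(\psi')$. If $\psi=\psi'$, then $f\End(\psi)=\fb\End(\psi)$.

Let $\cY/A$ be the quotient of the coarse moduli scheme of modules by the action $\psi\mapsto\psi/\psi[\fb]$ of $\Pic(A)$. It is affine and of finite type, and its geometric points are the modules up to central isogeny. Its generic fiber $Y$ is a smooth irreducible curve over $F$. Let $X$ be the regular compactification of $Y$. Away from the level, $\cY$ is the quotient of a smooth fine moduli scheme by a finite group (cf. \cite[\S 5]{Dr}, \cite{Ge1}). Stabilizers come from central endomorphisms, so the quotient map is \'etale over the points of $Y$ with endomorphism ring $A$.

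Over $\C_\infty$, modules correspond to $A$-lattices $\Lambda$ of rank two, compatibly with continuous automorphisms of $\C_\infty/F_\infty$. The lattices $\Lambda$ and $\fb\Lambda$ give the same point of $Y$. For a fixed ideal $\fa$, the point given by $\fa+A\omega$ tends to a cusp when the distance from $\omega$ to $F_\infty$ tends to infinity (cf. \cite{Ge1}).

We shall use the following three results.

\begin{theorem}[\cite{Ge2}]\label{ss}
The supersingular modules over $\overline\F_\fq$ are all isogenous. Their endomorphism rings are maximal orders in the quaternion algebra ramified at $\fq$ and $\infty$. If such a module is defined over $\F_\fq$, its Frobenius $\pi$ has trace zero and $\pi^2$ generates $\fq$.
\end{theorem}

\begin{theorem}[{\cite{Ha}, \cite[\S 8]{Dr}, \cite{Ge2}}]\label{cm}
Let $M\subset\overline F$ be imaginary quadratic. The modules over $\overline F$ with endomorphism ring $A_M$ form a $\Pic(A_M)$-torsor. They are defined over the maximal unramified abelian extension of $M$ split at $\infty$, and the Frobenius at a prime $\mathfrak Q$ of $A_M$ sends $\psi$ to $\psi/\psi[\mathfrak Q]$. They have potentially good reduction above every prime $\fq$, and this reduction is supersingular if and only if $\fq$ does not split in $M$. Every module over $\overline\F_\fq$ whose endomorphism ring contains $A_M$ is such a reduction.
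\end{theorem}

By Chebotarev's theorem, Theorems \ref{main} and \ref{count} follow from Theorem \ref{cm} when $\phi$ has complex multiplication. We therefore assume from now on that $\End_{\overline K}(\phi)=A$.

\begin{theorem}[{\cite[\S\S 4--5]{Dr}, \cite[Propositions 2.1 and 3.3]{Gr}}]\label{lift}
Let $s$ be a supersingular module over $\overline\F_\fq$ and let $\cO=\End(s)$. Let $W$ be the completed maximal unramified extension of $A_\fq$. Deforming $s$ and its endomorphisms is equivalent to deforming its formal $A_\fq$-module, whose endomorphism ring is $\cO_\fq$. The universal deformation ring is $W[[t]]$.

Let $v\in\cO_\fq$ be such that $v^2$ is a non-square unit of $A_\fq$. The locus where $v$ lifts is a section over $W$, called the canonical lifting. Modulo $\fq^{n+1}$, its formal module has endomorphism ring $A_\fq[v]+\fq^n\cO_\fq$.
\end{theorem}

We denote by $Z_s(v)\in\cY(W)$ the point given by the canonical lifting. It depends only on $A_\fq[v]$, and
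\begin{equation}\label{continuity}
v\equiv v' \pmod{\fq^n}\quad\Longrightarrow\quad Z_s(v)\equiv Z_s(v')\pmod{\fq^n}.
\end{equation}

We use a parallel notation at $\infty$. There $s$ stands for a projective $A$-module of rank two, and $\cO=\End_A(s)$. Let $v\in\cO\otimes F_\infty$ be such that $v^2$ is a non-square in $F_\infty$. Choose a non-zero linear form $\lambda:s\otimes F_\infty\to\C_\infty$ which is an eigenvector of $v$, and let $Z_s(v)$ be the point given by the lattice $\lambda(s)$. The two eigenlines give conjugate points, and this pair depends continuously on the line $F_\infty v$.

Finally, let $\Sigma\subset F^*/F^{*2}$ be the finite group of classes with even valuation at every prime. The \emph{elliptic points} are the points of $Y(\overline F)$ with endomorphism ring $A_M$, where $M=F(\sqrt a)$ is imaginary and $a\in\Sigma$. By Theorem \ref{cm} they are finite in number, and they are defined over an extension of $F$ unramified outside $\infty$.

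\section{Specialization of Heegner points}\label{special}

We call $m\in A$ a \emph{discriminant} if $mA$ is a square-free proper ideal and $M=F(\sqrt m)$ is imaginary. Then $A_M=A[\sqrt m]$ and $A_M^*=\F_q^*$. Let $\CM(m)\subset Y$ be the finite set of points with endomorphism ring $A_M$.

\begin{definition}
Let $B$ be a quaternion algebra over $F$ ramified at no more than one prime, and let $\cO$ be a maximal order in $B$. Let $v\in\cO$ be such that $v^2=m$ is a discriminant not divisible by a ramified prime. A \emph{reflection} of $(\cO,v)$ is an element $u\in B^*$ which normalizes $\cO$ and satisfies $uv=-vu$.
\end{definition}

\begin{lemma}\label{orders}
Let $u$ be a reflection of $(\cO,v)$.
\begin{itemize}
\item[(a)] The element $u^2\in F^*$ has odd valuation at a prime if and only if that prime ramifies in $B$.
\item[(b)] Every other reflection lies in $F^*u$.
\item[(c)] If $E=F(u)$ is a field, then $\cO=A_E\oplus v\fc^{-1}$ for an ideal $\fc=\fc(u,v)$ of $A_E$ of norm $mA$. Every prime dividing $m$ splits in $E$.
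\end{itemize}
\end{lemma}

\begin{proof}
Since $2$ is invertible, $\cO=\cO^+\oplus\cO^-$, where $\cO^\pm$ are the eigenspaces of conjugation by $u$. Let $\fr$ be a prime unramified in $B$. The normalizer of $\cO_\fr$ is $F_\fr^*\cO_\fr^*$. Hence $u^2$ has even valuation, and $\cO_\fr^+$ is the maximal order of the unramified algebra $F_\fr[u]$. Write $\cO_\fr^-=x_\fr\cO_\fr^+$. The reduced discriminant of $\cO_\fr$ is generated by $x_\fr^2$, which is therefore a unit. Since all units are norms from $\cO^+_\fr$, we may assume that
\begin{equation}\label{local}
\cO_\fr=\cO_\fr^+\oplus x_\fr\cO_\fr^+,\qquad x_\fr^2=1.
\end{equation}
If $\fq$ ramifies in $B=\left(\frac{m,u^2}{F}\right)$, then $u^2$ has odd valuation at $\fq$, because $m$ is a unit there. Moreover $\cO_\fq^+$ is maximal and $\cO_\fq^-=v\cO_\fq^+$. This proves (a) and (c).

Any other reflection is $uc$, where $c\in F(v)^*$ normalizes $\cO$. Then $c/\bar c$ normalizes $\cO$ and has norm $1$. It thus lies in $\cO^*\cap F(v)=\F_q^*$, and equals $\pm1$. So $c\in F^*$ or $c\in F^*v$. The second case is impossible, since $v^2$ has odd valuation at a prime unramified in $B$.
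\end{proof}

\begin{lemma}\label{central}
Let $\delta:s\to s'$ be an isogeny of supersingular modules over $\overline\F_\fq$ such that $\delta\End(s)\delta^{-1}=\End(s')$. If the inseparable degree of $\delta$ is an even power of $\#\F_\fq$, then $\delta$ is central.
\end{lemma}

\begin{proof}
For $\fr\neq\fq$, the ring $\End(s)_\fr$ is the full endomorphism ring of the Tate module $T_\fr s$. Hence $\delta T_\fr s$ and $T_\fr s'$ are homothetic, and the $\fr$-part of $\ker\delta$ is some $s[\fr^k]$. The connected part of $\ker\delta$ is determined by its order, and $s[\fq^k]$ is connected of order $(\#\F_\fq)^{2k}$.
\end{proof}

\begin{theorem}\label{rational}
Let $m$ be a discriminant, and let $\fq$ be either $\infty$ or a prime inert in $M=F(\sqrt m)$. Every $\overline F_\fq$-point of $\CM(m)$ is defined over $M_\fq$, and these points are the $Z_s(v)$ with $v\in\cO$ and $v^2=m$. The point $Z_s(v)$ is $F_\fq$-rational if and only if $(\cO,v)$ has a reflection.
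\end{theorem}

\begin{proof}
The statement on the field of definition follows from Theorem \ref{cm}, because $\psi\to\psi/\psi[\fq A_M]$ is central for a finite $\fq$. The description of the points follows from Theorem \ref{lift} and from the uniformization.

Assume that $\fq$ is finite. Central isogenies both specialize and lift, so the uniqueness of canonical liftings gives
\begin{equation}\label{equal}
Z_s(v)=Z_{s'}(v')\iff fvf^{-1}=\pm v'\ \text{ for some central } f:s\to s'.
\end{equation}
The Frobenius automorphism $\sigma$ of $W$ sends $Z_s(v)$ to $Z_{\sigma s}(\sigma v)$, and the Frobenius isogeny $\mathrm{Fr}:s\to\sigma s$ carries $v$ to $\sigma v$. Suppose that $Z_s(v)$ is rational. Then \eqref{equal} gives a central $f:\sigma s\to s$ such that $u=f\circ\mathrm{Fr}$ normalizes $\cO$ and $uvu^{-1}=\pm v$. The reduced norm of $u$ has odd valuation at the inert prime $\fq$. Hence $u\notin F(v)$, and $u$ is a reflection. Conversely, by Lemmas \ref{orders}(a) and \ref{central}, a reflection lying in $\cO$ has the form $f\circ\mathrm{Fr}$ with $f$ central. By \eqref{equal}, the point is then rational.

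If $\fq=\infty$, identify $s$ with a fractional ideal $\fA$ of $A_M$. The conjugate point is given by $\bar\fA$. The two points agree if and only if $c\bar\fA=\fb\fA$ for some $c\in M^*$ and some fractional ideal $\fb$ of $A$. This says precisely that $x\mapsto c\bar x$ is a reflection.
\end{proof}

We call the algebra $F[u]$ the \emph{type} of an $F_\fq$-rational point. It is a field when $\fq$ is finite. At $\infty$ it may be split, and such points lie near the cusps.

\begin{lemma}\label{cusp}
Let $\Omega\subset Y(F_\infty)$ be compact. There is a constant $c_\Omega$ with the following property. If $m$ is a discriminant, $mA=\ell\mathfrak m$ with $\ell$ prime, and $\deg\ell\geq\deg\mathfrak m+c_\Omega$, then $\Omega$ contains no point of $\CM(m)$ of split type.
\end{lemma}

\begin{proof}
We may assume that $u^2=1$. By Hilbert's Theorem 90 we may rescale $\fA$ so that $u$ is the conjugation. After multiplying by an ideal of $A$, we get $\fA=\fa+A\sqrt m$ with $\fa\mid mA$. Multiplication by $\sqrt m\,\fa^{-1}$ replaces $\fa$ by $m\fa^{-1}$, so we may assume that $\fa\mid\mathfrak m$. Write $\fa=a\fa_0$, with $\fa_0$ in a fixed set of representatives of $\Pic(A)$. The point is given by $\fa_0+A\sqrt m/a$. The distance from $\sqrt m/a$ to $F_\infty$ is $|m|^{1/2}/|a|\gg q^{(\deg\ell-\deg\mathfrak m)/2}$, and the lemma follows.
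\end{proof}

It remains to consider the primes dividing $m$.

\begin{proposition}\label{ramified}
Let $\fq\mid m$ and let $z$ be an $\overline F_\fq$-point of $\CM(m)$. Assume that an element $\sigma$ of the inertia group fixes $z$ and sends $\sqrt m$ to $-\sqrt m$. Then $z$ has the same specialization as an elliptic point, and $\fq$ is non-split in $F(\sqrt a)$ for some $a\in\Sigma\setminus\{1\}$.
\end{proposition}

\begin{proof}
Represent $z$ by a module $\psi$ with good reduction $s$, and let $v$ be the endomorphism with derivative $\sqrt m$. There is a central isogeny $f:\sigma\psi\to\psi$, and comparing derivatives gives $f\circ\sigma v=-v\circ f$. Since $\sigma$ acts trivially on the residue field, $f$ specializes to a central endomorphism $u$ of the supersingular module $s$, with $uv=-vu$. If $\ker u=s[\fb]$, then $a=u^2$ generates $\fb^2$, so that $a\in\Sigma$. The field $F(u)$ embeds in a quaternion algebra ramified at $\fq$ and $\infty$, so neither place splits in it. Its maximal order $A+\fb^{-1}u$ lies in $\End(s)$, and Theorem \ref{cm} applies.
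\end{proof}

\section{The supersingular disc}\label{disc}

We now assume the hypothesis of Theorem \ref{main}. Since $K$ embeds in $F_\fp$, the extension $K/F$ is separable. Choose a model of $\phi$ over $A_\fp$ and let $s$ be its reduction, a supersingular module over $\F_\fp$. Let $\cO$ be its geometric endomorphism ring and let $\pi$ be its Frobenius. Put
\[
\varpi=\pi^2,\qquad E=F(\pi),\qquad \cO^-=\{v\in\cO:\ \pi v=-v\pi\}.
\]
Then $\varpi A=\fp$, $A_E=A[\pi]$ and $\cO=A_E\oplus\cO^-$. The residue field of $\cO_\fp$ is larger than $\F_\fp$, so $\cO_\fp^-$ contains a unit. Fix any such unit $v_0$.

Let $U$ be the group of principal units of norm $1$ in $E_\fp$. It is a pro-$p$ group, where $p$ is the characteristic, and every unit $\alpha$ of $E_\fp$ lies in $A_\fp^*\gamma(\alpha)$ for a unique $\gamma(\alpha)\in U$. For $\eta=a+b\pi\in U$, set $\nu(\eta)=\ord_\fp b$. The subgroup $U_n=\{\eta:\nu(\eta)\geq n\}$ has index $(\#\F_\fp)^n$.

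As $s$ is defined over $\F_\fp$, its universal deformation is defined over $A_\fp[[t]]$. For $\eta\in U$, let $t(\eta)\in\fp W$ be the parameter of the canonical lifting attached to $v_0\eta$.

\begin{proposition}\label{isometry}
The map $\eta\mapsto t(\eta)$ is a bijection from $U$ onto $\fp A_\fp$, and
\[
\ord_\fp\bigl(t(\eta)-t(\eta')\bigr)=1+\nu(\eta'/\eta).
\]
\end{proposition}

\begin{proof}
The Frobenius of $W$ acts on $\cO_\fp$ as conjugation by $\pi$, which preserves $A_\fp[v_0\eta]$. Hence $t(\eta)\in\fp A_\fp$. Put $v=v_0\eta$ and $\eta'/\eta=a+b\pi$. By Theorem \ref{lift}, we have $t(\eta)\equiv t(\eta')$ modulo $\fp^{n+1}$ if and only if $av+bv\pi\in A_\fp[v]+\fp^n\cO_\fp$. Since $\cO_\fp=A_\fp[v]\oplus A_\fp[v]\pi$, this means that $b\in\fp^n$, which proves the formula. Thus $U/U_n$ injects into $\fp A_\fp/\fp^{n+1}A_\fp$. These sets have the same size for every $n$, so the map is onto by compactness.
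\end{proof}

\begin{lemma}\label{orbit}
There are infinitely many closed points of $Y$ that are represented by deformations of $s$ over $A_\fp$ isogenous to $\phi$.
\end{lemma}

\begin{proof}
Let $\alpha\in A_E$ generate a positive power of a prime of $A_E$ split over $F$. The kernel of $\alpha^k$ on $s$ is \'etale over $\F_\fp$, so it lifts to $\phi$ over $A_\fp$. The quotient $\phi_k$ is a deformation of $s/\ker\alpha^k\simeq s$. Since $\End(\phi)=A$, a central isogeny $\phi_k\to\phi_{k'}$ with $k<k'$ would specialize to an element of $F^*\alpha^{k'-k}$. The ideal generated by $\alpha^{k'-k}$ would then come from $A$, which is false. Hence the $\phi_k$ give distinct points of $Y(F_\fp)$, all of them algebraic over $F$.
\end{proof}

\section{Construction of supersingular primes}\label{construction}

Fix a finite set $S$ of primes containing $\fp$, another prime $\fr$, the primes ramified in $K$ and the primes below the places of bad reduction of $\phi$. We take it so large that $\cY_S$, the restriction of $\cY$ to the complement of $S$, is smooth. Put
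\[
\cE=\{F(\sqrt a):\ a\in\Sigma\cup\varpi\Sigma,\ a\neq1\}.
\]
This finite set of fields contains $E$. By Lemma \ref{orders}(a), it contains all the non-split types at $\fp$ and at $\infty$.

\subsection*{Step 1: A base discriminant}

The argument for \eqref{local} applies to $u=\pi$. Choose $x\in\cO^-$ congruent to $x_\fq$ modulo every $\fq\in S\setminus\{\fp\}$, and write $\cO^-=x\fc^{-1}$. By Chebotarev's theorem there is a prime $\fl_0=\beta\fc$ of $A_E$, split over $F$ and not above $S$, with $\beta\equiv1$ modulo these $\fq$. Put
\[
v_0=x\beta,\qquad m_0=v_0^2,\qquad \ell_0=\Norm\fl_0 .
\]
Then $\cO^-=v_0\fl_0^{-1}$ and $m_0A=\ell_0$. Moreover $m_0\equiv1$ modulo every prime of $S\setminus\{\fp\}$. Since $F(v_0)$ embeds in $\cO\otimes F$, the element $m_0$ is a discriminant and $\fp$ is inert in $F(\sqrt{m_0})$. We use this $v_0$ in \S\ref{disc}. We also fix a Frobenius element $\sigma_0\in\Gal(F^{\rm sep}/F)$ at a place above $\fl_0$.

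\subsection*{Step 2: Choice of the function}

\begin{lemma}\label{function}
There exist $g\in F(Y)^*$ and a non-empty set of closed points $y_1,\dots,y_k$ as in Lemma \ref{orbit} such that:
\begin{itemize}
\item[(a)] The prime divisors of $\cY_S$ along which $g$ has odd order are exactly the closures $\overline y_i$.
\item[(b)] The value of $g$ is a non-zero square in the residue field at each of the following points: the $F_\fp$-points and the $F_\infty$-points of $\CM(m_0)$, the $F_\infty$-points of $X\setminus Y$, and the closed elliptic points of $Y\otimes F_{\ell_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be the $\F_2$-vector space whose basis is the infinite set of Lemma \ref{orbit}. Let $\mathcal G\subset F(Y)^*/F(Y)^{*2}$ consist of the classes whose divisor on $\cY_S$ is, modulo $2$, the closure of an element of $V$. The divisor class group of $\cY_S$ is finitely generated (cf. \cite{Kahn}). Hence the image of $\mathcal G$ in $V$ is infinite.

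Let $z$ be one of the finitely many points listed in (b), and let $k(z)$ be its residue field, which is a local field. Choose a uniformizer $h_z$ at the closed point of $X$ below $z$. Writing $g=h_z^eg_1$, with $g_1$ a unit at that point, we obtain a homomorphism
\[
\mathcal G\longrightarrow\Z/2\Z\times k(z)^*/k(z)^{*2},\qquad g\longmapsto(e,g_1(z)).
\]
The targets are finite, so some class in the intersection of the kernels has non-zero image in $V$. By weak approximation, this class has a representative that is a unit at all the points $z$.
\end{proof}

Consider the function $\theta(\eta)=\ord_\fp g(Z_s(v_0\eta))\bmod 2$, defined on $U$ outside a finite set. Pull $g$ back to the fraction field of $A_\fp[[t]]$ and apply the Weierstrass preparation theorem. By Proposition \ref{isometry},
\begin{equation}\label{theta}
\theta(\eta)=\theta_0(\eta)+\sum_{\xi\in\Xi}\nu(\eta/\xi),
\end{equation}
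where $\theta_0$ is locally constant on $U$, and the finite set $\Xi\subset U$ corresponds to the zeros and poles of odd order in $\fp A_\fp$.

\emph{The set $\Xi$ is not empty.} Indeed, $y_1$ is represented by a parameter in $\fp A_\fp$. The ring $W[[t]]$ is a completed local ring of a fine moduli scheme, whose map to $Y$ is \'etale over $y_1$. The residue field of $y_1$ embeds in $F_\fp$, so it is separable over $F$. Therefore the pull-back of $g$ has odd order at this parameter.

\subsection*{Step 3: Choice of the primes}

Fix a uniformizer $t_\infty$ of $F_\infty$ and let $E'\in\cE$. We say that an element or an id\`ele of $E'$ is \emph{$n$-close to $1$} if
\begin{itemize}
\item it is congruent to $1$ modulo $\fq^n$ for all $\fq\in S$, and
\item its component in $E'\otimes F_\infty$ is a power of $t_\infty$ times a unit congruent to $1$ modulo $t_\infty^n$.
\end{itemize}
The id\`eles that are $n$-close to $1$ and are units at the remaining places define a finite abelian extension $C_{E',n}$ of $E'$. It is Galois over $F$ and unramified outside $S\cup\{\infty\}$.

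Fix $n_0\geq1$ so large that the following conditions hold.
\begin{itemize}
\item[(i)] The function $g$ takes non-zero square values at the points of $\cY(A_\fp)$ that are congruent modulo $\fp^{n_0}$ to an $F_\fp$-point of $\CM(m_0)$.
\item[(ii)] Let $Z_{s'}(v')$ be an $F_\infty$-point of $\CM(m_0)$ whose type $F(u)$ is a field. If $\beta'\in F(u)$ is $n_0$-close to $1$ and $Z_{s'}(v'\beta')$ is $F_\infty$-rational, then $g$ takes a non-zero square value at this point.
\item[(iii)] The function $\theta_0$ is constant on the cosets of $U_{n_0}$, and the elements of $\Xi$ are distinct modulo $U_{n_0}$.
\end{itemize}
This is possible by Lemma \ref{function}(b) and continuity. For (ii), note that there are finitely many pairs $(s',v')$ up to isomorphism, and that each determines $F(u)$ by Lemma \ref{orders}(b).

Let $R/F$ be the finite Galois extension generated by the fields in $\cE$, the elliptic points $e$ and the elements $\sqrt{g(e)}$. It is tamely ramified at $\fp$. Let $R_n$ be the compositum of $R$ and all the $C_{E',n}$.

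\begin{lemma}\label{frobenius}
Let $\eta\in U$ and $n\geq n_0$. There is $\sigma_\eta\in\Gal(R_n/F)$, equal to $\sigma_0$ on $R$, such that every unramified prime $\ell\notin S$ with Frobenius conjugate to $\sigma_\eta$ has the following properties.
\begin{itemize}
\item[(a)] It splits in the same fields of $\cE$ as $\ell_0$.
\item[(b)] If it splits in $E'\neq E$, then each prime of $E'$ above $\ell$ has the form $\beta'\fl_0'$, where $\fl_0'\mid\ell_0$ and $\beta'$ is $n$-close to $1$.
\item[(c)] One prime of $E$ above $\ell$ has the form $\fl=\beta\fl_0$, where $\beta\equiv\eta$ modulo $\fp^n$ and $\beta\equiv1$ modulo the other primes of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F'$ be the compositum of $\cE$. Since $[F':E]$ is a power of $2$, there is $\zeta\in U$ with $\zeta^{[F':E]}=\eta^{-1}$. Regard $\zeta$ as an id\`ele of $F'$ supported above $\fp$. Its norm to $E$ is $\eta^{-1}$. Its norm to any other $E'\in\cE$ is a power of $\Norm_{E/F}\zeta=1$.

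The components of $\zeta$ are principal units. Hence its Artin symbol is represented by a product $\rho\in\Gal(F^{\rm sep}/F')$ of elements of wild inertia groups above $\fp$. In particular, $\rho$ is trivial on $R$. Put $\sigma_\eta=\sigma_0\rho$. Then (a) is clear. If $\sigma_0$ fixes $E'$, then $\sigma_\eta$ acts on $C_{E',n}$ as the Artin symbol of a prime above $\ell_0$ times that of $\Norm_{F'/E'}\zeta$. For $E'=E$, that prime is $\fl_0$. Artin reciprocity now gives (b) and (c).
\end{proof}

Let $R^*$ be the compositum of all the $C_{E',n_0}$ and the Galois closure of $K(\phi[\fr])$ over $F$. It is unramified outside $S\cup\{\infty\}$. We call a prime outside $S$ \emph{auxiliary} if it splits completely in $R^*$. The primes above it in any $E'\in\cE$ have generators that are $n_0$-close to $1$. An auxiliary prime does not belong to $\Sup(\phi)$. Indeed, the places of $K$ above it have degree one and Frobenius trace congruent to $2$ modulo $\fr$, so they are not supersingular by Theorem \ref{ss}.

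Finally, fix $c_0\geq1$ such that:
\begin{itemize}
\item[(iv)] A prime of degree at least $c_0$ lies outside $S$ and is unramified in $R$. It is also unramified in the field of complex multiplication of any zero or pole of $g$ in $Y$. Above it, the elliptic points have distinct specializations, and $g$ is a unit at these specializations.
\item[(v)] We have $c_0\geq c_\Omega$, where $\Omega\subset Y(F_\infty)$ is a compact set outside which $g$ takes non-zero square values.
\end{itemize}
Such a set $\Omega$ exists by Lemma \ref{function}(b), since $X(F_\infty)$ is compact.

\subsection*{Step 4: Reciprocity}

\begin{theorem}\label{key}
Let $\ell_1,\dots,\ell_r$ be distinct auxiliary primes, with $r\geq0$. Put $D=\sum_j\deg\ell_j$ and $n=n_0+D+2$. There exists $\eta\in U$ with the following property. Let $\ell\notin\Sup(\phi)$ be a prime of degree at least $D+c_0$ whose Frobenius in $R_n$ is conjugate to $\sigma_\eta$. Then there exist
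\begin{itemize}
\item a discriminant $m$ with $mA=\ell\ell_1\cdots\ell_r$,
\item a prime $\fq\in\Sup(\phi)\setminus S$ inert in $F(\sqrt m)$, and
\item an $F_\fq$-point of $\CM(m)$ whose specialization lies on some $\overline y_i$.
\end{itemize}
\end{theorem}

\begin{proof}
For each $j$, let $\alpha_j\in A_E$ be $n_0$-close to $1$ and generate a prime above $\ell_j$. Let $\mathcal A$ be the set of the $2^r$ products $\prod_j\alpha_j'$ with $\alpha'_j\in\{\alpha_j,\bar\alpha_j\}$.

\medskip
\emph{Choice of $\eta$.} If $\alpha\neq\alpha'$ lie in $\mathcal A$, then $\alpha\bar\alpha'=a+b\pi$ with $a,b\in A$ and $b\neq0$. As $E$ is imaginary, $\deg(b^2\varpi)\leq\deg\Norm(\alpha\bar\alpha')=2D$. Hence $\nu(\gamma(\alpha)/\gamma(\alpha'))=\ord_\fp b\leq D$. On the other hand, all the $\gamma(\alpha)$ lie in $U_{n_0}$. By (iii), the elements $\xi/\gamma(\alpha)$, for $\xi\in\Xi$ and $\alpha\in\mathcal A$, are therefore distinct modulo $U_{n-2}$.

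Let $\xi_1$ be one of them. By \eqref{theta}, on the coset $\xi_1U_{n-2}$ the function
\[
\Theta(\eta)=\sum_{\alpha\in\mathcal A}\theta(\eta\,\gamma(\alpha))
\]
is a constant plus $\nu(\eta/\xi_1)$. We can thus choose $\eta$, with $\nu(\eta/\xi_1)$ equal to $n-2$ or $n-1$, such that $\Theta$ is odd wherever it is defined on $\eta U_n$.

\medskip
\emph{The discriminant.} Given $\ell$, let $\fl=\beta\fl_0$ be as in Lemma \ref{frobenius}(c). For $\alpha\in\mathcal A$ put $v_\alpha=v_0\beta\alpha$. These elements lie in $\cO^-$ and have the same square
\[
m=m_0\Norm(\beta)\prod_j\Norm(\alpha_j).
\]
This is a discriminant with $mA=\ell\ell_1\cdots\ell_r$, and $\fp$ is inert in $F(\sqrt m)$. Moreover $m\equiv1$ modulo the other primes of $S$, and $\fc(\pi,v_\alpha)=\alpha\fl$. By (iv), $g$ has no zero or pole on $\CM(m)$.

We claim that, for every $E'\in\cE\setminus\{E\}$ and every ideal $\fc$ of $A_{E'}$ of norm $mA$,
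\begin{equation}\label{transport}
\text{there is $\beta'\in E'$, $n_0$-close to $1$, with }\ \beta'^{-1}\in\fc^{-1}\ \text{ and }\ \Norm\beta'=m/m_0.
\end{equation}
Indeed, Lemma \ref{frobenius}(b) and the definition of auxiliary primes give $\fc=\beta'\fl_0'$, with $\beta'$ $n_0$-close to $1$. Then $m$ and $m_0\Norm\beta'$ generate the same ideal, so their quotient lies in $\F_q^*$. Both are congruent to $1$ modulo $\fr$, so they are equal.

Now multiply \eqref{hilbert} over the closed points $z$ of $\CM(m)$. Only the places $w$ at which $m$ is not a square contribute. None of them lies above $S\setminus\{\fp\}$. By Theorem \ref{rational}, if $\fq$ is inert or $\fq=\infty$, those above $\fq$ correspond bijectively to the $F_\fq$-points of $\CM(m)$.

\medskip
\emph{The places above $\infty$.} At a point of split type, $g$ is a square by (v) and Lemma \ref{cusp}. Any other rational point is $Z_{s'}(v)$, with a reflection $u$ such that $F(u)\in\cE\setminus\{E\}$. Apply \eqref{transport} to $\fc(u,v)$ and put $v'=v\beta'^{-1}$. By Lemma \ref{orders}(c), $v'$ lies in $\End(s')$. It has square $m_0$ and anticommutes with $u$. Hence $Z_{s'}(v')$ is a rational point of $\CM(m_0)$, and $g(Z_{s'}(v))$ is a square by (ii). So these places contribute $1$.

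\medskip
\emph{The places above $\fp$.} At a rational point of type other than $E$, the same argument applies, with \eqref{continuity} and (i) in place of (ii). It shows that $g$ is a square there. We claim that the points of type $E$ are the $Z_s(v_\alpha)$, and that these points are distinct.

Let $Z_{s'}(v)$ have type $E$, and scale its reflection so that $u^2=\varpi$. Identify $F(u)$ with $E$ by $u\mapsto\pi$. After replacing $u$ by $-u$ if necessary, $\fl$ divides $\fc(u,v)$. Then $\fc(u,v)=\alpha\fl$ for some $\alpha\in\mathcal A$. By Lemma \ref{orders}(c), the isomorphism of quaternion algebras $(u,v)\mapsto(\pi,v_\alpha)$ carries $\End(s')$ onto $\cO$. By Theorem \ref{ss} and the Skolem--Noether theorem, it is induced by an isogeny $\delta:s'\to s$. One of $\delta$ and $\pi\delta$ is central, by Lemma \ref{central}. Hence $Z_{s'}(v)=Z_s(v_\alpha)$ by \eqref{equal}.

Suppose next that $Z_s(v_\alpha)=Z_s(v_{\alpha'})$. Then $fv_\alpha f^{-1}=\pm v_{\alpha'}$ for a central endomorphism $f$, and Lemma \ref{orders}(b) gives $f\pi f^{-1}=\pm\pi$. So $\alpha'\fl$ equals $\alpha\fl$ or its conjugate. The conjugate is not divisible by $\fl$, whence $\alpha=\alpha'$. This proves the claim.

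As $m$ is a non-square unit at $\fp$, the places above $\fp$ contribute $(-1)^{\Theta(\gamma(\beta))}$. This equals $-1$, because $\gamma(\beta)\in\eta U_n$.

\medskip
\emph{The remaining places.} It follows that $(g(z),m)_w=-1$ for some $z$ and some $w$ above a prime $\fq\notin S$. This prime does not split in $F(\sqrt m)$, so the specialization $\tilde z$ of $z$ at $w$ is supersingular. Let $L_w$ be the completion of the residue field of $z$.

Suppose that $\ord_wm$ is odd. Then $L_w(\sqrt m)/L_w$ is ramified and Proposition \ref{ramified} applies. The primes $\ell_j$ split in every field of $\cE$, so $\fq=\ell$. By (iv), a unique elliptic point $e$ specializes to $\tilde z$. By uniqueness, it is fixed by the absolute Galois group of $L_w$. For a suitable embedding of $R$, this group acts on $R$ through powers of $\sigma_0$. By Lemma \ref{function}(b), a power of $\sigma_0$ that fixes $e$ also fixes $\sqrt{g(e)}$. Hence $g(e)$ is a square in $L_w$. The unit $g(z)$ is congruent to $g(e)$, so it is a square too, a contradiction.

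Thus $\ord_wm$ is even, and consequently $\ord_wg(z)$ is odd. The local rings of $\cY_S$ are factorial. By Lemma \ref{function}(a), outside the $\overline y_i$ the function $g$ is locally a unit times a square. Therefore $\tilde z$ lies on some $\overline y_i$. Since $y_i$ is represented by a module isogenous to $\phi$, and $\phi$ has good reduction above $\fq$, we conclude that $\fq\in\Sup(\phi)$. No prime dividing $m$ belongs to $\Sup(\phi)$. Hence $\fq$ is inert and $L_w=F_\fq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Sup(\phi)$ were finite, we could choose $S$ to contain it. Take $r=0$ in Theorem \ref{key}. Chebotarev's theorem provides a suitable $\ell$, and we obtain a prime in $\Sup(\phi)\setminus S$, a contradiction.
\end{proof}

\section{Case $A=\F_q[T]$}\label{polynomial}

In this case $\cY=\operatorname{Spec}A[j]$. We fix the data of Steps 1--3, and all implied constants depend only on these data. We need two standard estimates.

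The first is the effective Chebotarev theorem \cite[Proposition 6.4.8]{FJ}. Let $L/F$ be Galois with group $G$, genus $g_L$ and field of constants $\F_{q^\mu}$. Let $C\subset G$ be a conjugacy class, and let $d$ lie in the residue class modulo $\mu$ determined by $C$. Then the number of primes of degree $d$ with Frobenius $C$ is
\begin{equation}\label{cheb}
\mu\,\frac{\#C}{\#G}\,\frac{q^d}{d}+O\bigl((\#G+g_L)\,q^{d/2}\bigr).
\end{equation}

The second concerns the size of singular moduli. Each point of $\CM(m)$ is given by a reduced lattice $A+A\omega$, with $\omega=(b+\sqrt m)/a$ and $|b|<|a|\leq|m|^{1/2}$. For such a lattice, $\log_q|j(\omega)|\leq q^2|\omega|$ (cf. \cite{Br}, \cite{Ge3}). So there are $O(|m|)$ points, each with $\log_q|j|\leq q^2|m|^{1/2}$. Let $h_i\in A[j]$ be an irreducible polynomial vanishing at $y_i$. The product of the $h_i(j(z))$ over the geometric points of $\CM(m)$ is a non-zero element of $A$ of degree $O(|m|^{3/2})$. The prime $\fq$ of Theorem \ref{key} divides one of these products, so
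\begin{equation}\label{height}
\deg\fq\ll|m|^{3/2}.
\end{equation}

We also need a form of an observation of Gross and Zagier \cite{GZ} and Kaneko \cite{Ka}.

\begin{lemma}\label{commutator}
Let $m$ and $m'$ be discriminants defining different fields. If a supersingular module over $\overline\F_\fq$ has endomorphisms with squares $m$ and $m'$, then $\deg\fq\leq\deg m+\deg m'$.
\end{lemma}

\begin{proof}
Call these endomorphisms $v$ and $v'$. They do not commute. The maximal order has commutative residue field at $\fq$, so the reduced norm of $vv'-v'v$ is a non-zero element of $\fq$. At $\infty$ the algebra is a division algebra, on which the reduced norm defines a non-archimedean absolute value. Hence this element has degree at most $\deg(mm')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $c>0$ be small and let $x$ be large. Put
\[
\kappa=x^{c/\log\log x},\qquad \lambda=\log\kappa\cdot\log\log\kappa,\qquad H=(\log\kappa)^2 .
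\]
Then $\lambda\leq c\log x$, $\lambda=o(H)$ and $H\leq x$. Suppose that $\Sup(\phi)$ has fewer than $\kappa$ elements of degree at most $x$.

\medskip
\emph{Excluding the small primes.} Consider the fields $F(\sqrt P)$, where $P$ generates a prime of $\Sup(\phi)\setminus S$ of degree at most $H$. There are at most $2\kappa$ of them. Each $R^*(\sqrt P)$ is a ramified quadratic extension of $R^*$, of genus $O(H)$. By \eqref{cheb}, there is $d_1=O(\log H)$ such that, for each $P$, at least one third of the auxiliary primes of degree $d_1$ are inert in $F(\sqrt P)$.

By averaging, in any collection of these fields at least one third have a common inert auxiliary prime of degree $d_1$. Discarding these fields and repeating, we find auxiliary primes $\ell_1,\dots,\ell_r$, with $r=O(\log\kappa)$, such that in each $F(\sqrt P)$ some $\ell_j$ is inert. We apply Theorem \ref{key} to these primes. Then $D$ and $n$ are $O(\lambda)$.

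Every prime $\fq$ that it provides has degree greater than $H$. Indeed, by Theorem \ref{rational} and Lemma \ref{orders}, the type of an $F_\fq$-point of $\CM(m)$ is $F(\sqrt P)$ for a generator $P$ of $\fq$, and every $\ell_j$ splits in this field.

\medskip
\emph{Varying $\ell$.} The degree and the genus of $R_n$ are $q^{O(n)}$, by the conductor-discriminant formula. Its field of constants is bounded independently of $n$, since the id\`ele $t_\infty$ of $F'$ has non-zero degree and acts trivially on every $C_{E',n}$. Let $\delta=\sum_i\deg y_i$. By \eqref{cheb}, there is $d=O(\lambda)$, with $d\geq D+c_0$, such that more than $(\delta+1)\kappa$ primes $\ell$ of degree $d$ have Frobenius conjugate to $\sigma_\eta$. More than $\delta\kappa$ of them lie outside $\Sup(\phi)$.

For each of these, Theorem \ref{key} gives a discriminant $m$ of degree $d+D=O(\lambda)$ and a prime $\fq\in\Sup(\phi)$. It also gives a supersingular $\overline\F_\fq$-point of $\bigcup_i\overline y_i$ having an endomorphism with square $m$. By \eqref{height} we have $\deg\fq\leq e^{O(\lambda)}$, which is at most $x$ if $c$ is small enough. Hence there are at most $\delta\kappa$ possibilities for the prime and the point, and two different primes $\ell$ give the same ones. Lemma \ref{commutator} yields $\deg\fq=O(\lambda)$, which contradicts $\deg\fq>H$.
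\end{proof}

Corollary \ref{dichotomy} follows from Theorem \ref{main}, since every place has local degree one when $K=F$.

\section{Examples}\label{examples}

Let $A=\F_q[T]$ and write $\phi_T=T+a\tau+\Delta\tau^2$, where $\tau$ is the $q$-th power map. The $j$-invariant is $a^{q+1}/\Delta$.

If $a,\Delta\in A$, $T\mid a$ and $T\nmid\Delta$, then $\phi_T$ reduces to $\Delta(0)\tau^2$ modulo $T$. The reduction is supersingular, and Theorems \ref{main} and \ref{count} apply. This includes $\phi_T=T+T\tau+\tau^2$, which has good reduction at every prime and whose $j$-invariant $T^{q+1}$ is a perfect square. In general, the hypothesis can be checked by a finite computation at one prime.

On the other hand, consider Poonen's module $\phi_T=T(1-\tau)^2$ from \cite{Po}. It has good reduction at every prime other than $T$. The Galois action on $\phi[T]$ is unipotent, so every Frobenius trace is congruent to $2$ modulo $T$. By Theorem \ref{ss}, none of these primes is supersingular. Over $K=F(T^{1/(q^2-1)})$ the module acquires good reduction at the unique place above $T$. Since $j=4T^q$, this reduction is supersingular. Thus $\phi/K$ has exactly one supersingular place, and its residue degree over $F$ is one. The equality of completions in Theorem \ref{main} therefore cannot be replaced by an equality of residue fields.

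\end{document}
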